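\documentclass[11pt,letterpaper]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}{Definition}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ol}[1]{\overline{#1}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\pdiv}{\mathscr{G}}
\newcommand{\Ag}{\mathcal{A}_g}
\newcommand{\Agr}{\mathcal{A}_g[r]}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Frac}{Frac}

\begin{document}
\title[Abelian varieties not isogenous to Jacobians]{A local construction of abelian varieties not isogenous to Jacobians in characteristic $p$}
\author{Claude}
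\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Shankar and Tsimerman that every divisor in $\Ag$ over $\ol{\F_p(t)}$ misses some isogeny class. We show that it is enough to prescribe the valuations of the Serre--Tate coordinates at a single place. The proof uses Serre--Tate theory and linear algebra over $\Q_p$, and needs no monodromy, Bertini or Lefschetz theorem.
\end{abstract}

\maketitle

\section{Introduction}

We return to a question of Katz and Oort: \emph{over a given algebraically closed field, can an isogeny class of abelian varieties of dimension $g\geq4$ contain no Jacobian?} Following Poonen, one may replace the Torelli locus by any subvariety of positive codimension in the moduli space $\Ag$ of principally polarized abelian varieties. The points to be avoided lie on countably many proper subvarieties, so the difficulty arises over countable fields.

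Over $\ol\Q$ the answer is yes, by work of Chai--Oort \cite{CO12} and Tsimerman \cite{Ts}, and Masser--Zannier \cite{MZ} later gave a quantitative result. Over $\ol\F_p$, the heuristics of \cite{ST18} suggest that the behavior is different. For $\ol{\F_p(t)}$ the problem was solved by Shankar and Tsimerman \cite[Theorem 1.1]{ST}, and our purpose is to give a simpler proof of their theorem. Throughout, $g\geq1$ and $n=g(g+1)/2=\dim\Ag$. Isogenies may have any degree and need not respect polarizations.

\begin{theorem}\label{thm:main}
Let $k$ be an algebraically closed field of characteristic $p>0$, and let $F=\ol{k(t)}$. Let $D\subset(\Ag)_F$ be a closed subset of dimension less than $n$. Then some point of $\Ag(F)$ is isogenous to no point of $D(F)$.
\end{theorem}

The theorem of \cite{ST} is the case $k=\ol\F_p$. For $g\geq4$ one may take $D$ to be the closure of the Torelli locus, which has dimension $3g-3<n$.

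We deduce Theorem \ref{thm:main} from a local criterion. Embed $F$ in an algebraic closure $K$ of $k((t))$, and let $v$ be the valuation of $K$ with $v(t)=1$. Let $A/K$ be a principally polarized abelian variety of dimension $g$ with good ordinary reduction. A basis of the $p$-adic Tate module of the reduction determines Serre--Tate parameters $q_1,\dots,q_n\in K$ of $A$, with $v(q_i-1)>0$.

\begin{theorem}\label{thm:local}
Let $D$ be as above. Let $1<w_1<\dots<w_n<2$ be real numbers such that $1,w_1,\dots,w_n$ are linearly independent over $\Q$. There exists $\varepsilon>0$ such that, if $A/K$ has good ordinary reduction and its Serre--Tate parameters in some basis satisfy
\[
|v(q_i-1)-w_i|<\varepsilon\qquad(1\leq i\leq n),
\]
then $A$ is isogenous to no point of $D(K)$.
\end{theorem}

Our proof does not give an effective value of $\varepsilon$.

\subsection{Ideas of the proof}

The $1$-units of $K$ form a $\Q_p$-vector space, and the subspace spanned by $q_1,\dots,q_n$ is an isogeny invariant of $A$. So the parameters of a point isogenous to $A$ are simply another basis of this subspace. If that point lies on $D$, this basis gives a zero of a power series, namely the expansion of an equation of $D$. We rule this out by showing that, in suitable coordinates, the series has a unique term of least valuation.

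Two things vary with the isogeny: the point at which the equation is expanded, and the change of basis. We consider a sequence of counterexamples with $\varepsilon\to0$ and control each by passing to a subsequence.
\begin{enumerate}
\item By the Noetherian property, the expansions become specializations of a single power series, each of whose nonzero coefficients eventually stays nonzero.
\item By compactness in the space of $p$-adic matrices, one fixed change of coordinates makes the valuations of $t$ and of the coordinates eventually violate any given nontrivial linear relation over $\Z$.
\end{enumerate}
Only finitely many monomials of a power series can compete for the least valuation, so these two facts suffice.

\subsection{Relation to earlier work}

The proof in \cite{ST} is the only earlier one known to us. It builds a curve in $\Ag$ with maximal monodromy and with many prescribed branches at hypersymmetric points. This uses Bertini theorems over finite fields, a tame Lefschetz theorem on a toroidal compactification, and the $\ell$-adic and $p$-adic monodromy of $\Ag$. A further argument passes from constant to arbitrary $D$. None of these steps occurs here. In particular, we do not separate $p$-power isogenies from the others, and a nonconstant $D$ only adds the variable $t$ to a power series. We do not treat the additional results of \cite{ST} over number fields and finite fields.

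We owe to \cite{ST} the idea of imposing a local condition at an ordinary point and following it through isogenies in Serre--Tate coordinates. That paper also isolates a term of least degree \cite[\S5.1]{ST}, and combines the Noetherian property with Chai's Serre--Tate coordinates in families \cite[\S5.2]{ST}, \cite{Ch}. Our Lemma \ref{lem:family} is a version of the latter, proved directly. An unpublished result of Poonen for prime-to-$p$ isogenies is reported in \cite[\S1.2]{ST}.

Maulik and Poonen \cite{MP} find points over countable fields by producing non-archimedean open sets that avoid countably many subvarieties. Fu \cite{Fu} proposes this route to the Katz--Oort question over $\ol\Q$, by way of a conjecture. Compactness arguments and monomial substitutions were applied to power series on formal tori by Monsky \cite{Mo} and Serban \cite{Se}, in the study of torsion points in characteristic zero. The limiting process in Lemma \ref{lem:basis} is the classical one that produces complete collineations.

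\subsection{Structure of the paper}

Section \ref{sec:prelim} collects what we need from Serre--Tate theory. In Section \ref{sec:construct} we write down $F$-points whose coordinates have prescribed valuations. Section \ref{sec:series} contains the main step, an elementary statement about power series. Both theorems are proved in Section \ref{sec:proofs}.

\section{Preliminaries on ordinary abelian varieties}\label{sec:prelim}

\subsection{Notation}

Fix $r\geq3$ prime to $p$. Let $\Agr$ be the fine moduli space over $k$ of principally polarized abelian schemes of dimension $g$ with symplectic level $r$ structure. It is smooth of pure dimension $n$, and is finite and surjective over $\Ag$ \cite{FC}. Let $X\subset\Agr$ be the ordinary locus, which is open and nonempty. We write $A_x$ for the abelian scheme attached to a point $x$.

Let $\cO$ be the valuation ring of $K$, with maximal ideal $\fm$. It is the union of the complete discrete valuation rings $\cO_L$, for $L/k((t))$ finite, and each of these has residue field $k$. The group $U=1+\fm$ is a $\Z_p$-module on which $u\mapsto u^p$ is bijective, so it is a $\Q_p$-vector space. For $u\in U^n$ and $c\in\Q_p^n$ we put $u^c=\prod_iu_i^{c_i}$. We abbreviate $(z_1,\dots,z_n)$ to $z$.

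We will twice use the following fact. In an integral extension of domains, every nonzero element of the larger ring divides a nonzero element of the smaller one, namely the constant term of a monic equation of least degree.

\subsection{Background on Serre--Tate coordinates}

We use the two classical theorems of Serre and Tate, as presented by Katz. Here $T_p$ denotes the Tate module of $k$-valued $p$-power torsion points.

\begin{theorem}[{\cite[Theorem 1.2.1]{Ka}}]\label{thm:ST1}
Let $\Lambda$ be a ring in which $p$ is nilpotent, and let $I$ be a nilpotent ideal. The functor $A\mapsto(A_{\Lambda/I},A[p^\infty])$ is an equivalence from abelian schemes over $\Lambda$ to abelian schemes over $\Lambda/I$ equipped with a lift of their $p$-divisible group to $\Lambda$.
\end{theorem}

\begin{theorem}[{\cite[Theorem 2.1]{Ka}}]\label{thm:ST2}
Let $A_0/k$ be an ordinary abelian variety, and let $\Lambda$ be an Artin local $k$-algebra with residue field $k$. Deformations $A/\Lambda$ of $A_0$ correspond bijectively, and functorially in $\Lambda$, to $\Z_p$-bilinear forms
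\[
q_A:T_pA_0\times T_pA_0^\vee\to1+\fm_\Lambda.
\]
The form $q_A$ is constructed from $A[p^\infty]$ alone, and $q_{A^\vee}$ is its transpose. If $B/\Lambda$ deforms an ordinary $B_0$, then a homomorphism $\phi_0:A_0\to B_0$ lifts to $A\to B$ if and only if
\begin{equation}\label{eq:lift}
q_A(\alpha,\phi_0^\vee\beta)=q_B(\phi_0\alpha,\beta)\qquad\text{for all }\alpha\in T_pA_0,\ \beta\in T_pB_0^\vee.
\end{equation}
\end{theorem}

In particular, a principal polarization $\lambda$ of $A_0$ lifts exactly when the form $q_A(\alpha,\lambda\alpha')$ is symmetric (see also \cite[\S2]{CO09}). So for $x_0\in X(k)$, a basis $\alpha_1,\dots,\alpha_g$ of $T_pA_{x_0}$ gives an isomorphism
\[
\widehat{\cO}_{X,x_0}\simeq k[[z]],
\]
where $1+z_1,\dots,1+z_n$ are the entries $q(\alpha_i,\lambda\alpha_j)$, $i\leq j$, of the universal deformation, in lexicographic order. We call this a \emph{Serre--Tate chart} at $x_0$. If $x\in X(\cO)$ reduces to $x_0$, its \emph{Serre--Tate parameters} in this chart are the elements $1+z_i(x)\in U$.

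\subsection{An isogeny invariant}

For $x\in X(\cO)$, let $V(x)\subset U$ be the $\Q_p$-span of the Serre--Tate parameters of $x$. This is the span of all the values of $q_{A_x}$, so it does not depend on the chart.

\begin{lemma}\label{lem:invariant}
Let $x\in X(\cO)$ and $y\in\Agr(K)$, and suppose that $A_x$ and $A_y$ are isogenous over $K$. Then $y\in X(\cO)$ and $V(y)=V(x)$.
\end{lemma}

\begin{proof}
Choose isogenies $\phi:A_x\to A_y$ and $\psi:A_y\to A_x$ with $\psi\phi$ a nonzero integer. All the data are defined over some finite extension $L$ of $k((t))$. Good reduction is invariant under isogeny \cite[\S1]{SeT}, so $A_y$ extends to an abelian scheme over $\cO_L$. Its principal polarization and level structure extend with it, as do $\phi$ and $\psi$, by the N\'eron property. The reduction $\phi_0$ of $\phi$ is an isogeny, because $\psi_0\phi_0$ is the same nonzero integer. Hence $y\in X(\cO_L)$.

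Applying Theorem \ref{thm:ST2} to the Artin quotients of $\cO_L$, we see that \eqref{eq:lift} holds in $U$ for $A=A_x$ and $B=A_y$. Both $\phi_0$ and $\phi_0^\vee$ induce isomorphisms on $T_p\otimes\Q_p$. So the left sides of \eqref{eq:lift} span $V(x)$, and the right sides span $V(y)$.
\end{proof}

\subsection{Serre--Tate charts along a sequence of points}

\begin{defn}
Let $R$ be a $k$-algebra. A sequence of $k$-algebra maps $\sigma_\nu:R\to k$ is \emph{generic} if, for each nonzero $\rho\in R$, we have $\sigma_\nu(\rho)\neq0$ for all large $\nu$.
\end{defn}

We apply such maps to power series coefficientwise.

\begin{lemma}\label{lem:family}
Let $\Spec S\subset X$ be an affine open, and let $(\bar y_\nu)$ be a sequence of its $k$-points. After passing to a subsequence, there exist a $k$-algebra $R$, a generic sequence $\sigma_\nu:R\to k$, and a $k$-algebra map $\Phi:S\to R[[z]]$ such that each $\sigma_\nu\circ\Phi:S\to k[[z]]$ is the expansion map in a Serre--Tate chart at $\bar y_\nu$.
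\end{lemma}

\begin{proof}
Let $Z\subset\Spec S$ be minimal among the closed subsets that contain $\bar y_\nu$ for infinitely many $\nu$, and discard the terms outside $Z$. By minimality, $Z$ is irreducible, and a nonzero element of its coordinate ring $k[Z]$ vanishes at $\bar y_\nu$ for only finitely many $\nu$. Let $R$ be the integral closure of $k[Z]$ in an algebraic closure of $k(Z)$, and extend evaluation at $\bar y_\nu$ to $\sigma_\nu:R\to k$. Each nonzero element of $R$ divides a nonzero element of $k[Z]$, so $(\sigma_\nu)$ is generic.

Let $(A,\lambda)$ be the pullback to $R$ of the universal family. We first show that its polarized $p$-divisible group is constant. As the fibers are ordinary, $A[p^m]$ is an extension of a finite \'etale group by the Cartier dual of a finite \'etale group. Now $\Frac R$ is algebraically closed, and every $\Frac R$-point of a finite $R$-scheme is an $R$-point. So finite \'etale $R$-schemes are constant, and the groups $A[p^m](R)=A[p^m](\Frac R)$ split these extensions compatibly. Therefore
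\[
A[p^\infty]\simeq(\Q_p/\Z_p)^g\times\mu_{p^\infty}^g.
\]
Since $R$ is reduced, there are no nonzero homomorphisms between the two factors. Hence the skew-symmetric Weil pairings of $\lambda$ are trivial on each factor and put the two factors in duality. Choosing dual bases identifies $(A[p^\infty],\lambda)$ with a standard object defined over $\F_p$. The same reasoning applies over $k$ to any point of $X(k)$.

Now fix any point of $X(k)$ and a Serre--Tate chart there. Let $\pdiv_m$ be the polarized $p$-divisible group of the universal family over $k[z]/(z)^m$. By the previous paragraph, we may identify $(A[p^\infty],\lambda)$ with $\pdiv_1\otimes_kR$. Theorem \ref{thm:ST1} then gives compatible lifts of $(A,\lambda)$ to the rings $R[z]/(z)^m$, with polarized $p$-divisible groups $\pdiv_m\otimes_kR$. The level structure lifts uniquely. The classifying morphisms of these lifts factor through the open set $\Spec S$, and in the limit they define $\Phi:S\to R[[z]]$.

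The map $\sigma_\nu\circ\Phi$ classifies a formal deformation of $A_{\bar y_\nu}$ with polarized $p$-divisible group $(\pdiv_m)_m$. The form $q$ depends only on the $p$-divisible group. So in the basis transported from $\pdiv_1$, this deformation has parameters $1+z_1,\dots,1+z_n$, which is the assertion.
\end{proof}

\section{Constructing abelian varieties of specified weight}\label{sec:construct}

\begin{defn}
A \emph{weight} is a vector $w\in\R^n$ with $1<w_1<\dots<w_n<2$. It is \emph{independent} if $1,w_1,\dots,w_n$ are linearly independent over $\Q$. A subspace $V\subset U$ \emph{has weight} $w$ if it is spanned by elements $q_1,\dots,q_n$ with $v(q_i-1)=w_i$.
\end{defn}

The weight determines all valuations on $V$. For nonzero $c\in\Q_p^n$, put
\[
a(c)=\min_iv_p(c_i),\qquad\iota(c)=\min\{i:v_p(c_i)=a(c)\},
\]
where $v_p$ is the $p$-adic valuation. In characteristic $p$ we have $v(q_i^{c_i}-1)=p^{v_p(c_i)}w_i$. Since $w_1<\dots<w_n<pw_1$, the least of these $n$ numbers occurs at $i=\iota(c)$ and nowhere else. Thus
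\begin{equation}\label{eq:val}
v(q^c-1)=p^{a(c)}\,w_{\iota(c)}.
\end{equation}
In particular $q^c\neq1$, so $\dim V=n$.

\begin{proposition}\label{prop:points}
Let $w\in\Q^n$ be a weight, and fix a Serre--Tate chart at a point $x_0\in X(k)$. There exists $x\in X(\cO)\cap X(F)$ which reduces to $x_0$ and has $v(z_i(x))=w_i$ for all $i$.
\end{proposition}

\begin{proof}
Choose regular functions $s_1,\dots,s_n$ near $x_0$ with $s_i\equiv z_i\bmod(z)^2$. They define an \'etale map $s$ from a neighborhood of $x_0$ to $\mathbb{A}^n$, and $\widehat{\cO}_{X,x_0}=k[[s_1,\dots,s_n]]$. Define $x\in X(\cO)$ by $s_i(x)=t^{w_i}$. As $s(x)\in\mathbb{A}^n(F)$ and $s$ has finite fibers, $x$ is an $F$-point. Finally, $v(z_i(x)-t^{w_i})\geq2w_1>w_i$.
\end{proof}

\section{Power series in characteristic $p$}\label{sec:series}

\subsection{A basis adapted to a sequence of matrices}

\begin{lemma}\label{lem:basis}
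Let $W$ be a $\Q_p$-vector space, and let $M_\nu:W\to\Q_p^n$ be a sequence of injective linear maps. After passing to a subsequence, $W$ has a basis $(e_j)$ such that:
\begin{enumerate}
\item for each $j$, the index $\iota_j=\iota(M_\nu e_j)$ does not depend on $\nu$;
\item if $j\neq j'$ and $\iota_j=\iota_{j'}$, then $|a(M_\nu e_j)-a(M_\nu e_{j'})|\to\infty$.
\end{enumerate}
\end{lemma}

\begin{proof}
We induct on $\dim W$, the case $W=0$ being trivial. Multiplying each $M_\nu$ by its own power of $p$ affects neither condition. By compactness of the unit sphere in the space of linear maps, we may therefore assume that $M_\nu$ converges to some $M\neq0$.

Let $d$ be the rank of $M$. The lattice $M(W)\cap\Z_p^n$ is saturated in $\Z_p^n$, so it reduces to a $d$-dimensional subspace of $\F_p^n$. Lift an echelon basis of that subspace to a basis $Me_1,\dots,Me_d$ of the lattice. For large $\nu$ we have $M_\nu e_j\equiv Me_j\bmod p$ for $j\leq d$. Hence $a(M_\nu e_j)=0$, and the $d$ indices $\iota(M_\nu e_j)$ are distinct and independent of $\nu$.

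Complete $e_1,\dots,e_d$ to a basis of $W$ by applying the inductive hypothesis to the restrictions of the $M_\nu$ to $\ker M$. It remains to check (2) when $j\leq d<j'$. In that case $M_\nu e_{j'}\to0$, so $a(M_\nu e_{j'})\to\infty$, while $a(M_\nu e_j)=0$.
\end{proof}

\subsection{Nonvanishing}

\begin{proposition}\label{prop:key}
Let $(w_\nu)$ be a sequence of weights converging to an independent weight $w_\infty$. For each $\nu$, let $u_\nu\in U^n$ be any basis of a subspace of weight $w_\nu$. Let $\sigma_\nu:R\to k$ be a generic sequence, and let $f\in R[[t,z]]$ be nonzero. Then
\[
(\sigma_\nu f)(t,u_{\nu,1}-1,\dots,u_{\nu,n}-1)\neq0
\]
for infinitely many $\nu$.
\end{proposition}

Each of these series converges in a finite extension of $k((t))$.

\begin{proof}
\emph{Step 1: a fixed change of coordinates.} Let $q_\nu$ be a basis of the span of $u_\nu$ with $v(q_{\nu,i}-1)=w_{\nu,i}$. Define $M_\nu\in\GL_n(\Q_p)$ by $u_\nu^c=q_\nu^{M_\nu c}$. Pass to a subsequence and choose a basis $e_1,\dots,e_n$ of $\Q_p^n$ as in Lemma \ref{lem:basis}. Dividing all the $e_j$ by one power of $p$, we may assume that their $\Z_p$-span contains $\Z_p^n$. Put $u'_{\nu,j}=u_\nu^{e_j}$. Then
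\[
u_{\nu,i}=\prod_j(u'_{\nu,j})^{N_{ij}}
\]
for a nonsingular matrix $N$ over $\Z_p$ that does not depend on $\nu$.

Let $h\in R[[t,z]]$ be obtained from $f$ by the substitution $z_i\mapsto\prod_j(1+z_j)^{N_{ij}}-1$. This substitution has coefficients in $\F_p$, so
\[
(\sigma_\nu f)(t,u_\nu-1)=(\sigma_\nu h)(t,u'_\nu-1).
\]
Moreover $h\neq0$. Indeed, if $p^lN^{-1}$ is integral, then the substitution attached to this matrix carries $h$ to $f(t,z_1^{p^l},\dots,z_n^{p^l})$, which is nonzero.

\smallskip
\emph{Step 2: the valuations become independent.} Put
\[
b_\nu=\bigl(v(t),\,v(u'_{\nu,1}-1),\dots,v(u'_{\nu,n}-1)\bigr)\in\R_{>0}^{n+1},
\]
with entries indexed by $0\leq j\leq n$. By \eqref{eq:val}, for $j\geq1$ we have
\[
b_{\nu,j}=p^{a_{\nu,j}}\,w_{\nu,\iota_j},\qquad\text{where }a_{\nu,j}=a(M_\nu e_j).
\]
We extend this formula to $j=0$ by setting $a_{\nu,0}=0$, $\iota_0=0$ and $w_{\nu,0}=w_{\infty,0}=1$. We claim that
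\begin{equation}\label{eq:indep}
\text{for each nonzero }m\in\Z^{n+1},\quad m\cdot b_\nu\neq0\ \text{ for all large }\nu.
\end{equation}

Suppose instead that $m\cdot b_\nu=0$ along a subsequence. Let $J=\{j:m_j\neq0\}$ and $a_\nu=\max_{j\in J}a_{\nu,j}$. For $j\in J$, the numbers $p^{a_{\nu,j}-a_\nu}$ lie in the compact set $\{0,1,p^{-1},p^{-2},\dots\}\subset\Q$. Along a further subsequence they converge to rational numbers $\gamma_j$, at least one of which equals $1$. Dividing $m\cdot b_\nu=0$ by $p^{a_\nu}$ and taking the limit in $\R$ gives
\[
\sum_{j\in J}m_j\gamma_j\,w_{\infty,\iota_j}=0.
\]
If $j\neq j'$ and $\gamma_j,\gamma_{j'}\neq0$, then $a_{\nu,j}-a_{\nu,j'}$ is bounded along this subsequence. So $\iota_j\neq\iota_{j'}$, by Lemma \ref{lem:basis}(2) or because one of $j,j'$ is $0$. The displayed relation is therefore nontrivial. This contradicts the independence of $w_\infty$ and proves \eqref{eq:indep}.

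\smallskip
\emph{Step 3: a unique term of least valuation.} Write $h=\sum_\alpha h_\alpha t^{\alpha_0}z_1^{\alpha_1}\cdots z_n^{\alpha_n}$. Let $E$ be the set of minimal elements of $\{\alpha:h_\alpha\neq0\}$ in the componentwise order. It is nonempty, and it is finite because monomial ideals are finitely generated. Take $\nu$ so large that $\sigma_\nu(h_\alpha)\neq0$ for all $\alpha\in E$, and that the numbers $\alpha\cdot b_\nu$ for $\alpha\in E$ are distinct. This is possible by genericity and \eqref{eq:indep}.

In $(\sigma_\nu h)(t,u'_\nu-1)$, the term with exponent $\alpha$ is either zero or has valuation $\alpha\cdot b_\nu$. The terms with $\alpha\in E$ are nonzero and have distinct valuations. Any other nonzero term has strictly larger valuation than one of these, since the entries of $b_\nu$ are positive. So exactly one term has least valuation, and the sum is nonzero.
\end{proof}

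\section{Proofs of the main theorems}\label{sec:proofs}

\subsection{Proof of Theorem \ref{thm:local}}

Suppose that no $\varepsilon$ works. Then there are points $x_\nu\in X(\cO)$, each isogenous to a point $y_\nu\in\Agr(K)$ lying over $D$, such that the spaces $V(x_\nu)$ have weights converging to $w$. By Lemma \ref{lem:invariant}, $y_\nu\in X(\cO)$ and $V(y_\nu)=V(x_\nu)$. As $X$ is smooth and of finite type, we may assume that the reductions $\bar y_\nu$ all lie in one irreducible affine open $\Spec S\subset X$. The $y_\nu$ are then $\cO$-points of $\Spec S$.

The preimage of $D$ in $\Spec(S\otimes_kF)$ has dimension less than $n$, so some nonzero element of $S\otimes_kF$ vanishes on it. This ring is a domain and is integral over $S\otimes_kk(t)$. Passing to a multiple and clearing denominators, we obtain a nonzero $P\in S[t]$ that vanishes at every $y_\nu$.

Apply Lemma \ref{lem:family} to the points $\bar y_\nu$, and let $f\in R[[t,z]]$ be obtained by applying $\Phi$ to the coefficients of $P$. Then $\sigma_\nu f$ is the expansion of $P$ in a Serre--Tate chart at $\bar y_\nu$. In particular $f\neq0$, because $S$ injects into its completed local rings. Let $u_\nu\in U^n$ be the parameters of $y_\nu$ in this chart. They span the $n$-dimensional space $V(y_\nu)$, so they are a basis of it. But
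\[
(\sigma_\nu f)(t,u_\nu-1)=P(y_\nu)=0
\]
for every $\nu$, contradicting Proposition \ref{prop:key}. \qed

\subsection{Proof of Theorem \ref{thm:main}}

Take $w_i=2^{i/(n+1)}$ for $1\leq i\leq n$. This weight is independent, since $T^{n+1}-2$ is irreducible over $\Q$. Let $\varepsilon$ be given by Theorem \ref{thm:local}, and choose a weight $w'\in\Q^n$ with $|w'_i-w_i|<\varepsilon$ for all $i$. Proposition \ref{prop:points} gives $x\in X(F)$ with good ordinary reduction whose parameters satisfy $v(q_i-1)=w'_i$. By Theorem \ref{thm:local}, $A_x$ is isogenous over $K$ to no point of $D(K)$. Hence it is isogenous over $F$ to no point of $D(F)$. \qed

\end{document}
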